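# A short proof of the Erdmann–Tan formula for the Lie module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=pk$ with $p\nmid k$. Erdmann and Tan computed the dimension of the projective-free part of $\operatorname{Lie}(n)$, in characteristic $p$, on restriction to a Sylow $p$-subgroup of $S_n$. We give a short elementary proof that works for every $p$-subgroup. Along an orbit of size $p$, the Lie module is the tensor product of $\operatorname{Lie}(p)$ and a permutation module, and the formula becomes a count of fixed points.

## 1. Introduction

Let $F$ be any field of characteristic $p>0$. The Lie module $\operatorname{Lie}(n)$ is the span, in the free associative $F$-algebra on the letters $1,\dots,n$, of the Lie monomials that use each letter exactly once. The group $S_n$ acts on the right by relabelling. Write $\operatorname{Lie}^{\max}(n)$ for a maximal projective submodule.

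For $G\le S_n$, the restriction of $\operatorname{Lie}(n)$ to $G$ is the direct sum of a projective module and a module with no nonzero projective summand. Let $d(G)$ be the dimension of the latter.

**Throughout, $n=pk$ with $p\nmid k$.** Write
$$k-1=p^{m_1}+\dots+p^{m_r},\qquad m_1\ge\dots\ge m_r\ge0,$$
with each power occurring fewer than $p$ times. Put
$$a_{-1}=0,\qquad a_m=a_{m-1}^{\,p}+(p-1)p^{2p^m-1},\qquad N=a_{m_1}\cdots a_{m_r}.$$

**Theorem A** (Erdmann–Tan [ET, Corollary 6.7 and Theorem 6.8]). *If $P$ is a Sylow $p$-subgroup of $S_n$, then*
$$d(P)=(p-1)(k-1)!\,N.$$
*Consequently $\dim\operatorname{Lie}^{\max}(n)\le (n-1)!-(p-1)(k-1)!\,N$. Moreover $p^{k-1}\le N\le p^{3(k-1)}$, and $d(P)/(n-1)!\to0$ as $k\to\infty$.*

In [ET] the exponential bounds have unspecified constants.

### Previous work

The proof in [ET] has three layers.

1. It starts from the Erdmann–Schocker exact sequence $0\to\operatorname{Lie}(pk)\to eFS_n\to S^p(\operatorname{Lie}(k))\to0$ [ES, Theorem 10]. This rests on idempotents of the modular descent algebra and on identities of Garsia and Reutenauer.
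2. It replaces $S^p(\operatorname{Lie}(k))$ by a module induced from $S_p\times S_k$. Lim and Tan later supplied the justification, using Brauer quotients and the Green correspondence [LT, Proposition 3.3 and Corollary 3.4].
3. Mackey's formula and the Heller operator reduce the problem to counting certain cosets. Sections 4–6 of [ET] construct a transversal for these cosets.

I know of no other proof of the exact formula in the literature. In related later work, Bryant, Lim and Tan [BLT] proved that $\dim\operatorname{Lie}^{\max}(j)/(j-1)!\to1$ as $j\to\infty$ through non-powers of $p$. Vertices and sources of Lie modules are studied in [BDEM] and [LT].

### What is new

We prove Theorem A without any of these three layers. Call a permutation *uniform* if all its cycles have length $p$, so that in particular it has no fixed points. Let $f(G)$ be the number of uniform elements of a permutation group $G$. Our argument gives the following more general formula directly.

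**Theorem B.** *For every $p$-subgroup $G$ of $S_n$,*
$$d(G)=p^{k-1}(k-1)!\,f(G).$$

The proof of Theorem B uses three textbook facts from representation theory:

- the Krull–Schmidt theorem;
- projective modules for a $p$-group over $F$ are free;
- $M\otimes F[H\backslash G]\cong\operatorname{Ind}_H^G\operatorname{Res}_H M$.

We also need two lemmas on Lie monomials, which we prove from scratch although they are not new. Lemma 1 is a multilinear form of Lazard elimination [Bo, Ch. II, §2.9]; compare the branching rule of Arone and Brantner [AB]. Lemma 2 follows from the known structure of $\operatorname{Lie}(p)$ (see [BKS], [BS] and [ES, §3]). The idea of using a Poincaré–Birkhoff–Witt filtration in degree $p$ appears in [BS]. The new step is to eliminate along an orbit of size $p$, which reduces degree $pk$ to degree $p$ at once.

Sections 2 and 3 contain the complete proofs of both theorems. Section 4, which is not needed for them, recovers the double coset formula and the explicit transversal of [ET].

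**Conventions.** Identify $\sigma\in S_n$ with the word $(1\sigma)(2\sigma)\cdots(n\sigma)$, and put $c_j=(1,2,\dots,j)$. Then $\operatorname{Lie}(n)$ is the right ideal generated by $(1-c_n^{-1})\cdots(1-c_2^{-1})$. In [ET] the generator is written $(1-c_2)\cdots(1-c_n)$. Left multiplications by these two elements are transposes of each other, so the two right ideals are dual modules. Neither theorem is affected by duality.

## 2. Two lemmas

For a nonempty set $B$ of letters, let $\operatorname{Lie}(B)$ be the span of the Lie monomials using exactly the letters of $B$, once each. For a word $u=y_1y_2\cdots y_j$, put
$$[u]=[\cdots[[y_1,y_2],y_3],\dots,y_j].$$

Fix $z\in B$. The elements $[zw]$, where $w$ runs over the orderings of $B\setminus\{z\}$, span $\operatorname{Lie}(B)$. Indeed, anticommutativity moves $z$ to the front of any monomial, and the identity $[a,[b,c]]=[[a,b],c]-[[a,c],b]$ removes the inner brackets. These elements are independent, because $zw$ is the only word in the expansion of $[zw]$ that begins with $z$. Thus
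$$\dim\operatorname{Lie}(B)=(|B|-1)!.\tag{1}$$

Now fix a set $Z\subseteq\{1,\dots,n\}$ of size $p$. An *arrangement* is a set of $p$ words $\{u_z:z\in Z\}$ such that $u_z$ begins with $z$ and the words together use each of $1,\dots,n$ exactly once. Let $\Omega$ be the set of arrangements. Permutations preserving $Z$ act on $\Omega$ by relabelling.

**Lemma 1.** *If $G\le S_n$ preserves $Z$, then $\operatorname{Lie}(n)\cong\operatorname{Lie}(Z)\otimes F\Omega$ as $FG$-modules, with the diagonal action on the tensor product.*

*Proof.* Define $\varphi:\operatorname{Lie}(Z)\otimes F\Omega\to\operatorname{Lie}(n)$ by letting $\varphi(\ell\otimes\{u_z\})$ be the result of substituting $[u_z]$ for each letter $z$ in $\ell$. This commutes with relabelling by $G$.

Let $K$ be the Lie algebra generated by the elements $[u]$, where $u$ is a word whose first letter, and no other, lies in $Z$. Then $[K,y]\subseteq K$ for every letter $y$. For $y\in Z$ this holds because $y\in K$. For $y\notin Z$ it holds because $[-,y]$ is a derivation that sends each generator $[u]$ to the generator $[uy]$. Hence $K$ contains every $[zw]$ with $z\in Z$, and so contains $\operatorname{Lie}(n)$. The part of $K$ of degree one in each of the $n$ letters is the image of $\varphi$. Thus $\varphi$ is onto.

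Every arrangement is built uniquely by starting with the $p$ one-letter words and inserting the other letters in increasing order, each immediately after a letter already present. So $|\Omega|=p(p+1)\cdots(n-1)$. By (1), both sides have dimension $(n-1)!$, and $\varphi$ is an isomorphism. ∎

**Lemma 2.** *Let $H$ be generated by a $p$-cycle on $Z$, and let $I_H$ be the augmentation ideal of $FH$, of dimension $p-1$. As an $FH$-module, $\operatorname{Lie}(Z)\cong I_H\oplus(\text{free})$.*

*Proof.* Let $A$ be the span of the $p!$ words that use each letter of $Z$ once. Let $A_j\subseteq A$ be spanned by the products $\ell_1\cdots\ell_i$ with $i\le j$, where $\ell_t\in\operatorname{Lie}(B_t)$ and $\{B_1,\dots,B_i\}$ is a partition of $Z$. Then
$$0=A_0\subseteq A_1=\operatorname{Lie}(Z)\subseteq\dots\subseteq A_p=A.$$

Swapping two adjacent factors changes a product by a product with fewer factors. So each unordered partition $\pi$ with $j$ blocks gives a subspace $V_\pi\subseteq A_j/A_{j-1}$, and these subspaces span $A_j/A_{j-1}$. By (1),
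$$\dim V_\pi\le\prod_{B\in\pi}(|B|-1)!.$$
The right side counts the permutations of $Z$ whose orbits are the blocks of $\pi$. Its sum over all partitions is therefore $p!=\dim A$. It follows that each bound is an equality and that $A_j/A_{j-1}=\bigoplus_{|\pi|=j}V_\pi$.

An $H$-invariant partition has blocks of equal size, so it has $1$ or $p$ blocks. Hence, for $1<j<p$, the group $H$ permutes the summands $V_\pi$ freely, and $A_j/A_{j-1}$ is a free module. Free quotients split off, so
$$A_{p-1}\cong\operatorname{Lie}(Z)\oplus(\text{free}).$$

On the other hand, $A_{p-1}$ has codimension one in $A$. Its elements have coefficient sum zero, since each of its spanning products has a factor of degree at least two. So $A_{p-1}$ is the kernel of the coefficient sum. The group $H$ permutes the $p!$ words freely. If $w_1,\dots,w_q$ represent the orbits, then $w_1,w_2-w_1,\dots,w_q-w_1$ is an $FH$-basis of $A$, and
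$$A_{p-1}=w_1I_H\oplus\bigoplus_{i\ge2}(w_i-w_1)FH\cong I_H\oplus(\text{free}).$$
The lemma follows by Krull–Schmidt. ∎

## 3. Proofs of the theorems

### Proof of Theorem B

If $G$ fixes a letter $z$, it permutes the basis $\{[zw]\}$ freely, so $d(G)=0=f(G)$. Otherwise, since $p^2\nmid n$, the group $G$ has an orbit $Z$ of size $p$. By Lemma 1,
$$\operatorname{Res}_G\operatorname{Lie}(n)\cong\bigoplus_{\omega\in\Omega/G}\operatorname{Ind}_{G_\omega}^G\operatorname{Lie}(Z),\tag{2}$$
where $G_\omega$ is the stabiliser of $\omega$.

The group $H=G_\omega$ acts faithfully on $Z$: an element of $H$ that fixes every $z$ fixes every word $u_z$, and hence every letter. So $|H|$ is $1$ or $p$.

If $|H|=1$, the corresponding summand of (2) is free. If $|H|=p$, Lemma 2 shows that it is the sum of a free module and $\operatorname{Ind}_H^G I_H$. The latter has dimension $(p-1)[G:H]<|G|$, so it has no nonzero projective summand.

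In both cases the orbit of $\omega$ contributes $|H|-1$ times its size to $d(G)$. Therefore
$$d(G)=\sum_{\omega\in\Omega}(|G_\omega|-1)=\sum_{1\ne g\in G}\#\{\omega\in\Omega:\omega g=\omega\}.$$

If $g\ne1$ fixes an arrangement, then $g$ has order $p$ and permutes the $p$ words cyclically, so $g$ is uniform. Conversely, let $g\in G$ be uniform. Then $Z$ is one of its $k$ cycles. Fix $z\in Z$. The arrangements fixed by $g$ are exactly the sets
$$\{u,ug,\dots,ug^{p-1}\},$$
where $u$ consists of $z$ followed by one letter from each of the other $k-1$ cycles, in any order. There are $p^{k-1}(k-1)!$ such words $u$. ∎

### Proof of Theorem A

Put $R_{-1}=S_1$ and $R_m=R_{m-1}\wr\langle s_m\rangle\le S_{p^{m+1}}$, where $s_m$ is addition of $p^m$ modulo $p^{m+1}$. Then $|R_{m-1}|^{p-1}=p^{p^m-1}$. Since $p\nmid k$, the standard Sylow $p$-subgroup of $S_n$ is
$$P=Q\times R_0,\qquad Q=R_{m_1}\times\dots\times R_{m_r}\le S_{n-p},$$
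with the factors acting on consecutive intervals. Hence $f(P)=(p-1)f(Q)$ and $f(Q)=\prod_i f(R_{m_i})$, where the empty product is $1$.

An element of the base group of $R_m$ is uniform exactly when its $p$ components are uniform. An element $(g_1,\dots,g_p)s_m^t$ with $0<t<p$ has no fixed points, so it is uniform exactly when its $p$-th power is $1$. This says that the product of the $g_i$, in the cyclic order given by $s_m^t$, is $1$. For each $t$ there are $|R_{m-1}|^{p-1}$ solutions. Thus
$$f(R_{-1})=0,\qquad f(R_m)=f(R_{m-1})^p+(p-1)p^{p^m-1}.\tag{3}$$

Multiplying by $p^{p^m}$ shows that $a_m=p^{p^m}f(R_m)$ for $m\ge0$. Hence
$$N=p^{k-1}f(Q),\tag{4}$$
and Theorem B gives $d(P)=(p-1)(k-1)!\,N$.

The bound on $\operatorname{Lie}^{\max}(n)$ follows because its restriction to $P$ is a projective summand. Since $1\le f(Q)\le|Q|\le p^{(n-p)/(p-1)}\le p^{2(k-1)}$, equation (4) gives the bounds on $N$. Finally, $(n-1)!/(k-1)!$ is a product of $(p-1)k$ integers, each at least $k$. So
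$$\frac{d(P)}{(n-1)!}\le\frac{(p-1)p^{3(k-1)}}{k^{(p-1)k}}\longrightarrow0.\qquad∎$$

**Example.** For $p=2$ and $n=6$, the group $P$ has three uniform elements. So $d(P)=2^2\cdot2!\cdot3=24$ and $\dim\operatorname{Lie}^{\max}(6)\le96$, as in [ET].

**Remark.** The proof of Theorem B determines the restricted module itself. Let $H\le G$ be generated by a uniform element. It fixes $p^{k-1}(k-1)!$ arrangements, with $[N_G(H):H]$ of them in each orbit whose stabilisers are conjugate to $H$. Hence
$$\operatorname{Res}_G\operatorname{Lie}(n)\cong(\text{free})\oplus\bigoplus_H\left(\operatorname{Ind}_H^G I_H\right)^{\oplus\,p^k(k-1)!/|N_G(H)|},$$
where $H$ runs over the $G$-conjugacy classes of such subgroups. Each $\operatorname{Ind}_H^G I_H$ is indecomposable, since it embeds in $FG$, which has simple socle.

## 4. The coset statements of Erdmann and Tan

On the way to Theorem A, Erdmann and Tan prove two statements about cosets [ET, Theorems 3.5 and 6.6]. Both follow from the count above.

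View $x\in S_{pj}$ as the $j\times p$ array whose entries, read row by row, are $1x,2x,\dots,(pj)x$. Let $c(x)$ be the uniform permutation whose cycles are these rows. Then $c(xb)=c(x)^b$.

Let $D\cong S_k\times S_p$ be the subgroup of $S_n$ that permutes the rows and the columns of arrays by left multiplication. Let $\Delta\cong S_p$ be the factor that permutes the columns. Call a coset $Dx$, or a double coset $DxP$, *good* if $\Delta^x\cap P\ne1$.

For $0<t<p$, let $z_{m,t}$ be the $p^m\times p$ array whose $i$-th row is the cycle of $s_m^t$ starting at $i$. Let $Y_m$ consist of the arrays obtained by independently rotating the rows of
$$z_{m,t}\,b,\qquad 0<t<p,\quad b\in R_{m-1}^{\,p-1}\times1\le R_m.$$
With factors acting on consecutive intervals, put
$$X_1=Y_0,\qquad X_{p^m}=Y_m\cup(X_{p^{m-1}})^p,\qquad X_{k-1}=\prod_iX_{p^{m_i}}\subseteq S_{n-p}\le S_n.$$
In [ET], $X_{k-1}$ is defined as the union of the products of the sets $Y_m$ over all partitions of $(0,k-1]$ into intervals of the form $(jp^m,(j+1)p^m]$. This is the same set, because any two such intervals are nested or disjoint.

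**Proposition.** *There are exactly $N$ good cosets $Dx$, and $X_{k-1}$ is a transversal for them. Consequently*
$$d(P)=(p-1)(k-1)!\sum_{DxP\text{ good}}[P:D^x\cap P].$$

*Proof.* A *marked element* of a permutation group is a uniform element together with a chosen letter in each cycle. An array $x$, up to the order of its rows, is the same thing as the permutation $c(x)$ marked by the first column of $x$.

The nontrivial $p$-elements of $\Delta^x$ are the $c(x')$ with $x'\in\Delta x$. So a coset is good exactly when it contains an $x$ with $c(x)\in P=Q\times R_0$. One row of such an $x$ consists of the last $p$ letters; move it to the bottom. Some power $g$ of $c(x)$ acts on these letters as $(n-p+1,\dots,n)$. Reorder the columns along the cycle that $g$ induces on them, starting with the column containing $n-p+1$. The resulting representative lies in
$$T=\{x\in S_{n-p}:c(x)\in Q\}.$$

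Conversely, every element of $T$ represents a good coset. Two elements of $T$ represent the same coset exactly when they differ in the order of their rows, because their common last row in $S_n$ rules out a column permutation. So the good cosets correspond bijectively to the marked elements of $Q$. By (4), there are $p^{k-1}f(Q)=N$ of these.

For the transversal, it now suffices to show that $X_{p^m}$ lists each marked element of $R_m$ exactly once. By induction, $(X_{p^{m-1}})^p$ does this for those in the base group; for $m=0$ there are none. The centraliser of $s_m^t$ in the base group is the diagonal, so the elements $c(z_{m,t}b)=(s_m^t)^b$ are distinct for distinct pairs $(t,b)$. By the count leading to (3), they are all the uniform elements outside the base group. Rotating the rows supplies each marking once, so $Y_m$ lists the remaining marked elements exactly once.

Finally, $DxP$ is a union of $[P:D^x\cap P]$ right cosets of $D$. So the displayed sum equals $N$, and the formula follows from Theorem A. ∎
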